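\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\heat}{(\partial_s-\Delta)}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[The critical Plateau problem in de Sitter space]{The asymptotic Plateau problem in de Sitter space at the critical mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study spacelike hypersurfaces in $(n+1)$-dimensional de Sitter space, $n\geq 3$, whose mean curvature is $n$, the mean curvature of the flat slicing. We show that a compact subset of future infinity bounds such a hypersurface if and only if some Newtonian potential blows up on it at a rate satisfying a uniform Dini condition. All these hypersurfaces are complete, and every complete one arises in this way. In particular, we obtain sharp bounds on the size of the boundary, and a Bernstein theorem for the steady state space in all dimensions. The proofs rest on a local in space, global in time gradient estimate of the type introduced by Hershkovits and Senatore.
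\end{abstract}

\maketitle

\section{introduction}

The study of complete spacelike hypersurfaces of constant mean curvature through their behavior at infinity goes back to Cheng and Yau \cite{CY} and to Treibergs \cite{Treibergs}. In Minkowski space and in anti-de Sitter space, the resulting asymptotic Plateau problem has been solved \cite{BSS,Trebeschi}. In de Sitter space the timelike convergence condition fails, and the answer depends strongly on the value of the mean curvature.

\bigskip

Let $n\geq 3$ and let
\[
\dS=\{X\in \R^{n+1,1}\;|\;\langle X,X\rangle=1\}.
\]
We compactify $\dS$ by adding the null rays of $\R^{n+1,1}$. The future null rays form the conformal sphere $\Sn$. A connected embedded spacelike hypersurface $M$ \textit{spans} a nonempty compact set $\Lambda\subseteq \Sn$ if its closure is $M\cup\Lambda$. The mean curvature $H$ is the trace of the second fundamental form with respect to the future normal. One half of $\dS$ is the \textit{steady state space}
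\begin{equation}\label{flat}
\mathcal{N}=\R^n\times\R,\qquad e^{2t}|dx|^2-dt^2.
\end{equation}
Its flat slices $\{t=c\}$ have $H=n$, and span a single point.

For $H>n$, Montiel \cite{Mo03} spanned the boundaries of mean convex domains; see also \cite{SX}. The umbilic hypersurfaces spanning round $(n-1)$-spheres, which are the natural barriers in that range, cease to exist at $H=n$. The explicit complete examples known to us at this critical value are the flat slices, rotational hypersurfaces, and the products $\mathbb{H}^k\times\mathbb{S}^{n-k}$ with $k<n/2$. They span points and round spheres. We know of no earlier existence theorem for prescribed boundaries with $H=n$, even for three points.

\bigskip

In this paper we determine exactly which sets can be spanned with $H=n$. For a finite measure $\mu$ on $\Sn$ (or on $\R^n$), consider its Newtonian potential truncated at scale $\tau$,
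\[
P_\mu(\xi,\tau)=\int\left(\tau^2+|\xi-\eta|^2\right)^{-\frac{n-2}{2}}d\mu(\eta).
\]
We call a compact set $\Lambda$ \textit{Dini polar} if there is a finite measure $\mu$ such that
\begin{equation}\label{dini}
\sup_{\xi\in\Lambda}\;\int_0^1 P_\mu(\xi,\tau)^{-\frac{4}{n-2}}\,\frac{d\tau}{\tau^3}<\infty.
\end{equation}

\begin{remark}
Since $P_\mu$ decreases in $\tau$, integrating over $[\tau,2\tau]$ shows that \eqref{dini} implies
\begin{equation}\label{rate}
P_\mu(\xi,\tau)\geq c\,\tau^{-\frac{n-2}{2}}\qquad\textrm{for } \xi\in\Lambda,\ \tau\leq \tfrac12.
\end{equation}
Thus Dini polar sets are polar, and \eqref{dini} asks for slightly more than the blow up rate \eqref{rate}.
\end{remark}

\begin{theorem}[Main theorem]\label{main}
A nonempty compact set $\Lambda\subseteq\Sn$ is spanned by a spacelike hypersurface with $H=n$ if and only if it is Dini polar. Every such hypersurface is complete.
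\end{theorem}

The criterion yields sharp statements about the size of $\Lambda$.

\begin{corollary}\label{size}
Let $\Lambda\subseteq \Sn$ be nonempty and compact, and let ``spanned'' refer to $H=n$.
\begin{enumerate}
\item If $\Lambda$ is spanned, then its Hausdorff measure with gauge $\tau^{\frac{n-2}{2}}|\log\tau|^{\frac{n-2}{4}}$ vanishes, and its upper Minkowski dimension is at most $\frac{n(n-2)}{2(n-1)}$.
\item $\Lambda$ is spanned if some finite measure satisfies $\mu(B_\tau(\xi))\geq \tau^{\frac{n-2}{2}}|\log\tau|^{\beta}$ for all $\xi\in\Lambda$ and all small $\tau$, where $\beta>\frac{n-2}{4}$. In particular, $\Lambda$ is spanned if its upper Minkowski dimension is less than $\frac{n-2}{2}$.
\item Some spanned set has upper Minkowski dimension exactly $\frac{n(n-2)}{2(n-1)}$.
\end{enumerate}
\end{corollary}

Embeddedness and properness are built into the notion of spanning. They turn out to be automatic, so Theorem \ref{main} describes the boundaries of \textit{all} complete hypersurfaces with $H=n$.

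\begin{theorem}[Complete hypersurfaces]\label{complete}
A complete connected immersed spacelike hypersurface in $\dS$ with $H=n$ is embedded, spans a Dini polar set $\Lambda$, and is diffeomorphic to $\Sn\setminus\Lambda$. If $\Lambda$ is a single point, then the hypersurface is a flat slice.
\end{theorem}

As the flat slices show, the hypersurface spanning $\Lambda$ need not be unique. We do not classify the hypersurfaces with a given boundary.

\bigskip

Our starting point is an idea of Hershkovits and Senatore \cite{HS}. For mean curvature flow in \eqref{flat}, they localize the gradient estimate of \cite{Bartnik,EH,Ecker} by a function of $e^{\alpha t}|x|^2$. This cutoff depends on $t$ but not on the flow time, so the estimate does not deteriorate as the flow runs. We apply their argument to the flow with speed $H-n$, using the function $\frac12e^t|x|^2+\sinh t$. The extra term removes the need for $t$ to be large. The estimate is used in both directions of Theorem \ref{main}: it keeps the flow from escaping to the past, and it makes the static equation uniformly elliptic.

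The remaining ingredients are (I) a barrier, obtained by bending the Newtonian kernel around each point of $\Lambda$ by the integrand of \eqref{dini} (Proposition \ref{barrier}), (II) a converse, which extracts $\mu$ from a solution using Hardy's inequality and a version of Khas'minskii's lemma \cite{Kh} (Proposition \ref{potential}), and (III) for Theorem \ref{complete} only, the Liouville theorem of Schoen and Yau.

\subsection*{Relation to Goddard's problem and to the singular Yamabe problem}

Goddard \cite{Goddard} conjectured that complete spacelike hypersurfaces of constant mean curvature in $\dS$ are umbilic. This holds for compact hypersurfaces \cite{Mo88}, when $H^2<4(n-1)$ \cite{Akutagawa}, and for surfaces with $|H|\leq 2$ \cite{Akutagawa,Ramanathan}, and it is false in general. The theorems above describe the extent of its failure at $H=n$.

In the steady state space, Albujer and Al\'ias \cite{AA} proved that a complete spacelike hypersurface of constant mean curvature lying between two flat slices has $H=n$, and that in dimension two it is a slice. For rigidity results under further hypotheses, see \cite{CdL,BdLV} and the references there. No further hypothesis is needed.

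\begin{corollary}[Bernstein theorem]\label{bernstein}
A complete entire spacelike graph in $\mathcal{N}$ with $H=n$ is a flat slice. So is every complete connected spacelike hypersurface of constant mean curvature which lies between two flat slices.
\end{corollary}

Near conformal infinity, the mean curvature equation is a perturbation of the Yamabe equation; Mazzeo and Pacard \cite{MP} used this in the asymptotically hyperbolic setting. The value $H=n$ corresponds to zero scalar curvature. The closest relatives of Theorem \ref{main} are therefore the bound $\frac{n-2}{2}$ of Schoen and Yau \cite{SY} on the Hausdorff dimension of singular sets, and the potential theoretic criteria of Labutin \cite{Labutin} and Karakhanyan \cite{Kar} for complete conformal metrics of negative and of zero scalar curvature. Condition \eqref{dini} is of a different kind. Its exponent comes from the quartic terms by which our equation differs from the Yamabe equation. It is also not the vanishing of a countably subadditive capacity: by Corollary \ref{size}, every finite set is spanned, but some countable compact sets are not.

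\section{Preliminaries and notation}

Throughout,
\[
a=\frac{n-2}{2},
\]
and $c,C$ are positive constants which may change from line to line. We write $\nabla,\Delta$ for the operators of the induced metric $g$ on a hypersurface, and $D,\Div,\Delta_0$ for those of $\R^n$.

Let $X:M\to\dS$ be a spacelike immersion with future unit normal $\nu$ and shape operator $A=d\nu$. For $z\in\R^{n+1,1}$ set
\[
\ell_z=-\langle X,z\rangle,\qquad m_z=-\langle\nu,z\rangle.
\]
Then $m_z>0$ when $z$ is future causal. Decomposing $z$ gives
\begin{equation}\label{decomp}
z=-\nabla\ell_z-\ell_zX+m_z\nu,\qquad |\nabla\ell_z|^2=\langle z,z\rangle-\ell_z^2+m_z^2,
\end{equation}
and the Gauss and Weingarten formulas give
\begin{equation}\label{hess}
\nabla^2\ell_z=-\ell_z\,g+m_zA,\qquad \nabla m_z=A\nabla\ell_z.
\end{equation}

We use the same letter for a future null vector and for its point in $\Sn$. Given such a vector $\xi$, choose another one, $\xi'$, with $\langle\xi,\xi'\rangle=-1$, and identify $\{\xi,\xi'\}^\perp$ with $\R^n$. The region $\mathcal{N}_\xi=\{\ell_\xi>0\}\subseteq \dS$ is parametrized by
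\begin{equation}\label{chart}
X=\frac1w\left(\xi'+x+\frac{|x|^2-w^2}{2}\,\xi\right),\qquad x\in\R^n,\ w>0.
\end{equation}
Its metric is $w^{-2}(|dx|^2-dw^2)$, which is \eqref{flat} with $e^t=1/w=\ell_\xi$. Translations of $x$ and dilations of $(x,w)$ are isometries. We identify $y\in\R^n$ with the null vector $\xi'+y+\frac12|y|^2\xi$. This is a stereographic chart of $\Sn\setminus\{\xi\}$, and
\begin{equation}\label{elly}
\ell_y=\frac{|x-y|^2-w^2}{2w}.
\end{equation}

\subsection*{Spacelike graphs}
The \textit{gradient function} of a spacelike hypersurface in $\mathcal{N}_\xi$ is
\[
v=-\langle\partial_t,\nu\rangle=m_\xi/\ell_\xi\geq1.
\]
By \eqref{decomp}, $|\nabla t|^2=v^2-1$. For the graph of a function $w=w(x)$ we have
\begin{equation}\label{Hgraph}
v=(1-|Dw|^2)^{-1/2},\qquad H=nv-w\Div(vDw).
\end{equation}
Therefore
\begin{equation}\label{Q}
Q[w]:=\frac{n-H}{v}=w\Delta_0w+v^2w\,D^2w(Dw,Dw)-n\left(1-\frac1v\right).
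\end{equation}

\begin{lemma}[Graphical representation]\label{graph}\leavevmode
\begin{enumerate}
\item Suppose $M$ spans $\Lambda$, let $\xi\in\Lambda$ and set $E=\Lambda\setminus\{\xi\}\subseteq\R^n$. Then $M\subseteq\mathcal{N}_\xi$, and $M$ is the graph of a function $w$ over a domain $\Omega$ with $\partial\Omega=E$. Extended by zero, $w$ is $1$-Lipschitz on $\R^n$.
\item Let $\Omega=\R^n\setminus E$ be open, connected and dense. Let $w$ be $\kappa$-Lipschitz on $\R^n$ with $\kappa<1$, smooth and positive on $\Omega$, and zero on $E$. Then its graph over $\Omega$ spans $E\cup\{\xi\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A closed connected spacelike hypersurface in a simply connected spacetime is achronal \cite[Chapter 14]{ON}. Hence $\langle X,X'\rangle\leq1$ for $X,X'\in M$. Letting $X'$ tend to $\xi$ gives $\ell_\xi\geq0$ on $M$. A zero of $\ell_\xi$ would be a minimum with $|\nabla\ell_\xi|=m_\xi>0$, so $M\subseteq\mathcal{N}_\xi$. By achronality, $M$ is the graph of a $1$-Lipschitz function over a domain $\Omega$. Since $M$ is closed in $\dS$, this function tends to zero at $\partial\Omega$. The first assertion follows. The second follows from \eqref{chart}, which shows that $X$ tends to $\xi$ as $|x|\to\infty$ along the graph.
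\end{proof}

\subsection*{Dini polar sets}
Adding measures, we see that a finite union of Dini polar sets is Dini polar. We may always assume that $\mu$ is supported on $\Lambda$. Indeed, a Borel nearest point projection $\pi$ to $\Lambda$ satisfies $|\xi-\pi(\eta)|\leq2|\xi-\eta|$ for $\xi\in\Lambda$, so $\mu$ can be replaced by $\pi_*\mu$. It follows that \eqref{dini} is invariant under bi-Lipschitz maps of $\Lambda$. In particular, it can be checked in any stereographic chart in which $\Lambda$ is bounded. We will also need its form in a chart centered at a point of $\Lambda$.

\begin{lemma}\label{halfspace}
Let $\Lambda$ be Dini polar, $\xi\in\Lambda$ and $E=\Lambda\setminus\{\xi\}\subseteq\R^n$. There is a measure $\mu$ on $E$ with $\int(1+|y|)^{2-n}d\mu<\infty$ such that
\begin{equation}\label{q}
q_y(\tau):=\tau^{-2}\big(1+P_\mu(y,\tau)\big)^{-2/a}\quad\textrm{satisfies}\quad \sup_{y\in E}\int_0^\infty q_y(\tau)\frac{d\tau}{\tau}<\infty.
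\end{equation}
\end{lemma}
\begin{proof}
Let $\mu_0$ be a measure on $\Lambda$ satisfying \eqref{dini}. We may assume it has an atom at $\xi$. On $\mathbb{H}^{n+1}$, let $\Phi=\int e^{-ab_\eta}d\mu_0(\eta)$, where $b_\eta$ is the Busemann function of $\eta$ vanishing at the center $o$ of the ball model. Then $\log\Phi$ is $a$-Lipschitz. Since $e^{-b_\eta(z)}=(1-|z|^2)/|z-\eta|^2$, the value $\Phi((1-\tau)\zeta)$ is comparable to $\tau^aP_{\mu_0}(\zeta,\tau)$. Thus \eqref{dini} says that the integrals of $\Phi^{-2/a}$ along the rays from $o$ to $\Lambda$ are uniformly bounded.

Split a geodesic with both ends in $\Lambda$ at its closest point to $o$. Each half stays within a universal distance of a subray of one of these rays. So the integrals along such geodesics are uniformly bounded too.

In the half space model with $\xi=\infty$, the functions $e^{-b_\xi}$ and $e^{-b_y}$ at the point $(x,\tau)$ are multiples of $\tau$ and of $\tau/(\tau^2+|x-y|^2)$. Hence $\Phi(x,\tau)=c\,\tau^a(1+P_\mu(x,\tau))$ for a measure $\mu$ on $E$ with the stated integrability. The vertical geodesics give \eqref{q}.
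\end{proof}

\section{evolution equations}

We consider the forced mean curvature flow of Ecker and Huisken \cite{EH},
\begin{equation}\label{flow}
\partial_sX=(H-n)\nu,
\end{equation}
whose static solutions are the hypersurfaces with $H=n$. Up to tangential motion, a graph solves \eqref{flow} exactly when
\begin{equation}\label{graphflow}
\partial_sw=w\,Q[w].
\end{equation}
Since $\mathrm{Ric}(\nu,\nu)=-n$, \cite[Proposition 3.3]{EH} gives
\begin{equation}\label{Hevol}
\heat H=(n-|A|^2)(H-n).
\end{equation}
Moreover, $\partial_s\nu=\nabla H+(H-n)X$. Together with \eqref{hess} and the Codazzi equation, this yields
\begin{equation}\label{lmevol}
\heat\ell_z=n(\ell_z-m_z),\qquad \heat m_z=(2H-n)\ell_z-|A|^2m_z.
\end{equation}

\subsection*{Gradient evolution}
As in \cite{HS}, localization requires a good gradient term.

\begin{lemma}\label{vevol}
For a solution of \eqref{flow} in $\mathcal{N}_\xi$ with $|H|\leq n$,
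\[
\heat\log v\leq-\frac{1}{2n}|\nabla\log v|^2-\frac{v^2}{2}+3n^2.
\]
\end{lemma}
\begin{proof}
Write $m=m_\xi$. Since $\log v=\log m-t$, equation \eqref{lmevol} gives
\begin{equation}\label{logv}
\heat\log v=|\nabla\log m|^2-|A|^2+\frac{2H-n}{v}+n(v-1)-(v^2-1).
\end{equation}
Let $\lambda$ be the largest modulus of a principal curvature. Following Bartnik \cite{Bartnik}, we estimate
\[
|A|^2\geq\lambda^2+\frac{(\lambda-|H|)^2}{n-1}\geq\left(1+\frac1n\right)\lambda^2-H^2.
\]
By \eqref{decomp} and \eqref{hess}, $|\nabla\log m|\leq\lambda$, and so $|\nabla\log v|^2\leq2\lambda^2+2v^2$. Thus
\[
|\nabla\log m|^2-|A|^2\leq n^2-\frac{\lambda^2}{n}\leq n^2-\frac{1}{2n}|\nabla\log v|^2+\frac{v^2}{3}.
\]
Substituting this into \eqref{logv} and using $nv\leq\frac16v^2+\frac32n^2$ proves the lemma.
\end{proof}

\subsection*{Cutoff evolution}
The vector $T=\frac12\xi+\xi'$ is future unit timelike. We set
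\begin{equation}\label{r}
r=\ell_T=\frac{1+|x|^2-w^2}{2w}=\frac12e^t|x|^2+\sinh t.
\end{equation}

\begin{lemma}\label{revol}
If $K\geq1$ and $r\geq-K$, then $\heat r\geq-n(|\nabla r|+3K)$.
\end{lemma}
\begin{proof}
By \eqref{decomp}, $m_T\leq|\nabla r|+|r|+1$. Now use \eqref{lmevol} and $|r|-r\leq 2K$.
\end{proof}

\section{Gradient estimates}

\begin{theorem}[Gradient estimate]\label{grad}
Let $(M_s)_{s\in[0,S]}$ solve \eqref{flow} in $\mathcal{N}_\xi$, with $|H|\leq n$ and $r\geq-K$ for some $K\geq1$. Let $R>0$, and suppose that the part $\{r\leq R\}$ of the space-time track is compact. Then on that part
\begin{equation}\label{gradest}
v^2\left(\frac{R-r}{R+K}\right)^{8n}\leq\max\Big\{12n^3,\ \sup_{M_0\cap\{r\leq R\}}v^2\Big\}.
\end{equation}
For a static solution, the right hand side can be replaced by $12n^3$.
\end{theorem}
\begin{proof}
Consider a point where $f=\log v+4n\log(R-r)$ attains its maximum over $\{r<R\}$. If it occurs at $s=0$, then \eqref{gradest} is clear. If it occurs at $s>0$, or if the solution is static, then $\heat f\geq0$ there, and
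\[
Z:=|\nabla\log v|=\frac{4n|\nabla r|}{R-r}.
\]
By Lemma \ref{revol},
\[
\heat\big(4n\log(R-r)\big)\leq nZ+\frac{12n^2K}{R-r}+\frac{Z^2}{4n}.
\]
Adding Lemma \ref{vevol} and using $nZ-\frac{Z^2}{4n}\leq n^3$, we obtain
\[
v^2\leq2n^3+6n^2+\frac{24n^2K}{R-r}.
\]
Since $0<R-r\leq R+K$, the left hand side of \eqref{gradest} is at most $2n^3+30n^2\leq12n^3$ at this point, and hence everywhere.
\end{proof}

We set $\kappa_n=(1-\frac{1}{12n^3})^{1/2}$, so that $v^2\leq12n^3$ means $|Dw|\leq\kappa_n$.

\begin{corollary}\label{static}
If $M$ has $H=n$ and spans $\Lambda$, then $v^2\leq12n^3$ for every choice of $\xi\in\Lambda$, and $M$ is complete.
\end{corollary}
\begin{proof}
We have $r\to+\infty$ along every divergent sequence in $M$. So Theorem \ref{grad} applies with a fixed $K$ and every $R$, and we let $R\to\infty$. It follows that $g\geq c\,w^{-2}|dx|^2$. Along a curve of finite length $\log w$ is therefore bounded. Hence the curve has finite Euclidean length and converges in $\Omega=\{w>0\}$.
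\end{proof}

In the situation of Corollary \ref{static}, the operator
\[
L=-\Div(vD\,\cdot\,)
\]
is uniformly elliptic. By \eqref{Hgraph}, $w\Div(vDw)=n(v-1)$ and $v|Dw|^2=(v-1)(1+\frac1v)$. Hence for every $\gamma\in\R$,
\begin{equation}\label{powers}
L\,w^{1-\gamma}=(\gamma-1)\,w^{-1-\gamma}(v-1)\left(n-\gamma-\frac{\gamma}{v}\right).
\end{equation}

\begin{theorem}[Flatness]\label{flatness}
If $M$ has $H=n$ and spans a single point, then $M$ is a flat slice.
\end{theorem}
\begin{proof}
Here $\Omega=\R^n$. Taking $\gamma=0,n,\frac n2$ in \eqref{powers} shows that $w$ and $w^{1-n}$ are subsolutions of $L$, and that $w^{-a}$ is a supersolution. We use two estimates of Moser \cite[Chapter 4]{HL}. The supremum over $B_R$ of a nonnegative subsolution is bounded by a constant times its $L^p$ mean over $B_{2R}$, for any $p>0$. The mean over $B_{2R}$ of a nonnegative supersolution is bounded by a constant times its infimum over $B_R$.

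Apply the first estimate to $w^{1-n}$ with $p=a/(n-1)$, and the second to $w^{-a}$. This gives $\sup_{B_R}w^{-a}\leq C\inf_{B_R}w^{-a}$ for all $R$, so $w$ is bounded between positive constants. Now apply the second estimate to $\sup w-w$ and to $\sup w^{1-n}-w^{1-n}$. The means of both functions over $B_R$ tend to zero as $R\to\infty$. Thus $w$ is close to both $\sup w$ and $\inf w$ on most of $B_R$, and so $w$ is constant.
\end{proof}

\section{barriers}

The next proposition supplies the initial data for the flow.

\begin{proposition}[Future barrier]\label{barrier}
Let $\Lambda$ be Dini polar, let $\xi\in\Lambda$, and suppose that $E=\Lambda\setminus\{\xi\}$ is nonempty. Set $\Omega=\R^n\setminus E$ and $\rho=\dist(\cdot,E)$. Then there is a smooth function $w_0$ on $\Omega$ with
\begin{equation}\label{tame}
0<w_0\leq\frac\rho2,\qquad|Dw_0|\leq\frac12,\qquad \sup_\Omega w_0^{j-1}|D^jw_0|<\infty\quad(j\geq1),
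\end{equation}
whose graph satisfies $0\leq H\leq n$.
\end{proposition}
\begin{proof}
Take $\mu$ and $q_y$ from Lemma \ref{halfspace}. Differentiating under the integral gives $|\tau^j\partial_\tau^jq_y|\leq C_jq_y$. Together with \eqref{q}, this shows that $q_y\leq C$ for all $y\in E$. Define
\[
k_y(\tau)=1+\int_0^\tau q_y(\varrho)\frac{d\varrho}{\varrho},\qquad K_y(\tau)=\int_\tau^\infty k_y(\varrho)\varrho^{1-n}d\varrho.
\]
By \eqref{q}, $1\leq k_y\leq C$. Hence, uniformly in $y\in E$,
\[
K_y(\tau)\geq c\,\tau^{2-n},\qquad|K_y^{(j)}(\tau)|\leq C_j\tau^{2-n-j}\quad(j\geq0),
\]
and the radial function $K_y(|x-y|)$ has Laplacian $-q_y(|x-y|)|x-y|^{-n}$ away from $y$. On $\Omega$, set
\[
\phi(x)=1+\int K_y(|x-y|)\,d\mu(y),\qquad I_j(x)=\int|x-y|^{2-n-j}d\mu(y).
\]
Then $\phi$ is smooth and comparable to $1+I_0$, and
\begin{equation}\label{dphi}
|D^j\phi|\leq C_jI_j\leq C_j\rho^{-j}\phi\qquad(j\geq1).
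\end{equation}

Let $\psi=\phi^{-1/a}$. For $y,y'\in E$ we have $|x-y'|^2\leq2(|x-y|^2+|y-y'|^2)$. Hence $\phi(x)\geq c\,(1+P_\mu(y,|x-y|))$, that is,
\begin{equation}\label{psiq}
\psi(x)^2\leq C|x-y|^2q_y(|x-y|)\qquad\textrm{for all } y\in E.
\end{equation}
As $q_y\leq C$, this gives $\psi\leq C\rho$. By \eqref{dphi}, it follows that
\begin{equation}\label{dpsi}
\psi^{j-1}|D^j\psi|\leq C_j(\psi/\rho)^j\leq C_j.
\end{equation}
Inequality \eqref{psiq} also gives
\[
-\Delta_0\phi=\int q_y(|x-y|)|x-y|^{-n}d\mu(y)\geq c\,\psi^2I_4.
\]
Since $a+1=\frac n2$, we conclude that
\begin{equation}\label{good}
\psi\Delta_0\psi-\frac n2|D\psi|^2=-\frac{\psi^2}{a}\frac{\Delta_0\phi}{\phi}\geq c\,\psi^4\frac{I_4}{\phi}.
\end{equation}
On the other hand, H\"older's inequality gives $I_j\leq I_0^{1-j/4}I_4^{j/4}$ for $j=1,2$. So $|D^j\psi|\leq C\psi(I_4/\phi)^{j/4}$ for these $j$, and
\begin{equation}\label{bad}
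|D\psi|^4+\psi|D\psi|^2|D^2\psi|\leq C\psi^4\frac{I_4}{\phi}.
\end{equation}

Let $w_0=\varepsilon\psi$. For small $\varepsilon$, the bound $\psi\leq C\rho$ and \eqref{dpsi} give \eqref{tame}, and $|H-n|\leq C\varepsilon^2\leq n$. Finally, we use $1-\frac1v\leq\frac12|Dw_0|^2+\frac12|Dw_0|^4$ in \eqref{Q}. By \eqref{good} and \eqref{bad},
\[
Q[w_0]\geq(c\,\varepsilon^2-C\varepsilon^4)\,\psi^4\frac{I_4}{\phi}\geq0
\]
if $\varepsilon$ is small enough. This says that $H\leq n$.
\end{proof}

\section{potential estimates}

We now turn to the necessity of \eqref{dini}. The natural candidate for $\mu$ is the Riesz measure of $w^{-a}$. In general it satisfies only \eqref{rate}, as the example $\mathbb{H}^1\times\mathbb{S}^{n-1}$ shows. We will multiply it by the exponential of a potential which is large wherever the integral in \eqref{dini} is large.

\begin{proposition}\label{potential}
Suppose $M$ has $H=n$ and spans $\Lambda$. Let $\xi,E,\Omega,w$ be as in Lemma \ref{graph}. Then $E\cap\bar B_1$ is Dini polar.
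\end{proposition}
\begin{proof}
We may assume that $E\cap\bar B_1$ is nonempty. By \eqref{powers}, the function $U=w^{-a}$ satisfies
\begin{equation}\label{V}
LU=VU\quad\textrm{in }\Omega,\qquad V=\frac{an}{2}\,\frac{(v-1)^2}{vw^2}\geq c\,\frac{|Dw|^4}{w^2}.
\end{equation}
Outside $\Omega$, put $v=1$, $V=0$ and $U=\infty$. By Corollary \ref{static}, $L$ is uniformly elliptic on $\R^n$. Each $\min\{U,k\}$ is a supersolution in $\Omega$ and is constant near $\R^n\setminus\Omega$. So $U$ is $L$-superharmonic on $\R^n$.

Let $G$ be the Dirichlet Green function of $L$ on $B=B_3$, and write $G$ also for the associated integral operator. By \cite{LSW}, $G$ is symmetric, $G(x,z)\leq C|x-z|^{2-n}$ on $B$, and $G(x,z)\geq c|x-z|^{2-n}$ on $\bar B_2$. The Riesz decomposition \cite{HH} reads $U=G\omega+h$ on $B$. Here $\omega=LU|_B$ is a finite measure, and $h\geq0$ is $L$-harmonic, hence bounded on $\bar B_2$. In particular,
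\begin{equation}\label{omega}
V\cdot G\omega\;dx\leq VU\,dx\leq\omega\qquad\textrm{on }B.
\end{equation}

\textit{Step 1: the measure.} Let $\chi=GV$. We claim that
\[
\mu:=e^{\chi/2}\,\omega
\]
is finite. Set $V_k=\min\{V,k\}$ and $\Psi_k=\exp(\frac12GV_k)$. Then $\Psi_k$ is continuous and bounded, $\Psi_k-1\in H^1_0(B)$, and by convexity $L\Psi_k\leq\frac12V_k\Psi_k$. The maximum principle gives $\Psi_k\leq1+\frac12G(V_k\Psi_k)$. Integrating against $\omega$, and using the symmetry of $G$ and \eqref{omega}, we get
\[
\int\Psi_k\,d\omega\leq\omega(B)+\frac12\int\Psi_kV_k\,G\omega\,dx\leq\omega(B)+\frac12\int\Psi_k\,d\omega.
\]
By monotone convergence, $\mu(B)\leq2\omega(B)$.

\medskip

\textit{Step 2: a lower bound for $\chi$.} Fix $y\in E\cap\bar B_1$. All constants below are independent of $y$. For $0<\tau\leq1$, let
\[
p(\tau)=1+\int\max\{\tau,|x-y|\}^{2-n}d\omega(x),\qquad\sigma(\tau)=\int_\tau^1p(\varrho)^{-2/a}\frac{d\varrho}{\varrho^3}.
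\]
The function $p$ is continuous and nonincreasing. By the upper bound on $G$ and Newton's theorem, the mean of $U$ over $\partial B_\tau(y)$ is at most $Cp(\tau)$. Since $w^2=U^{-2/a}$ and $w(x)\leq|x-y|$, Jensen's inequality gives
\begin{equation}\label{jensen}
p(\tau)^{-2/a}\leq C\int_{\mathbb{S}^{n-1}}w(y+\tau\theta)^2\,d\theta\leq C\tau^2.
\end{equation}
Along each ray $\varrho\mapsto y+\varrho\theta$, integration by parts and Young's inequality give
\[
\int_\tau^1\frac{w^2}{\varrho^3}d\varrho\leq\frac12+\int_\tau^1\frac{w|\partial_\varrho w|}{\varrho^2}d\varrho\leq\frac12+\frac34\int_\tau^1\frac{w^2}{\varrho^3}d\varrho+\frac14\int_\tau^1\frac{|Dw|^4}{w^2}\varrho\,d\varrho,
\]
where the last integrand is taken to be zero when $w=0$. We absorb the middle term, integrate over $\theta$, and use \eqref{V} and \eqref{jensen}. This yields
\[
\sigma(\tau)\leq C+C\int_{B_1(y)\setminus B_\tau(y)}|z-y|^{2-n}V(z)\,dz.
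\]
For $x\in B_\tau(y)$ and $z$ in this annulus we have $|x-z|\leq2|z-y|$. By the lower bound on $G$, the last integral is thus at most $C\chi(x)$. Hence there is $\delta>0$ such that
\begin{equation}\label{gain}
\mu\geq c\,e^{\delta\sigma(\tau)}\,\omega\qquad\textrm{on }B_\tau(y).
\end{equation}

\textit{Step 3: the Dini condition.} By \eqref{jensen}, $p(\tau)\geq c\tau^{-a}$, while $p(1)\leq1+\omega(B)$. So $\omega\neq0$, and there is $\tau_0>0$, independent of $y$, such that $p(\tau)\geq2p(1)$ for $\tau\leq\tau_0$. For such $\tau$, choose $\tau'\in(\tau,1]$ with $p(\tau')=\frac12p(\tau)$. Using \eqref{jensen} again,
\[
\sigma(\tau)-\sigma(\tau')\leq p(\tau')^{-2/a}\tau^{-2}\leq C.
\]
The integrands defining $p(\tau)$ and $p(\tau')$ agree outside $B_{\tau'}(y)$, so
\[
\int_{B_{\tau'}(y)}\max\{\tau,|x-y|\}^{2-n}d\omega(x)\geq p(\tau)-p(\tau')=\tfrac12p(\tau).
\]
Applying \eqref{gain} on $B_{\tau'}(y)$, we obtain $P_\mu(y,\tau)\geq c\,e^{\delta\sigma(\tau)}p(\tau)$. Therefore
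\[
\int_0^{\tau_0}P_\mu(y,\tau)^{-2/a}\frac{d\tau}{\tau^3}\leq C\int_0^{\tau_0}e^{-2\delta\sigma(\tau)/a}\,|\sigma'(\tau)|\,d\tau\leq C.
\]
The integral over $[\tau_0,1]$ is bounded as well, since $P_\mu\geq c\,\mu(B)>0$ there.
\end{proof}

\section{complete hypersurfaces}

To prove embeddedness we use the conformal metric induced by the Gauss map at infinity. This device is well known in hyperbolic space; see \cite{EGM,BEQ}. We also use the following Liouville theorem, due to Schoen and Yau \cite{SY} and completed in \cite{LUY} and \cite[Corollary 4]{CL}: \textit{a conformal map $\Gamma$ from a complete connected $n$-manifold of nonnegative scalar curvature to $\Sn$ is injective, and the boundary of its image has zero Newtonian capacity.}

\begin{proposition}\label{embedded}
A complete connected immersed spacelike hypersurface $M$ with $H=n$ is embedded, spans a set $\Lambda$, and is diffeomorphic to $\Sn\setminus\Lambda$.
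\end{proposition}
\begin{proof}
\textit{Step 1: $A$ is bounded and positive.} The Gauss equation gives $\mathrm{Ric}=(n-1)I-nA+A^2$, which is bounded below. Simons' identity reads
\[
\Delta A=(|A|^2+n)A-n(A^2+I).
\]
Thus $\Delta|A|^2\geq|A|^4-C$. The Omori-Yau maximum principle \cite{PRS}, applied to $(1+|A|^2)^{-1/2}$, shows that $|A|$ is bounded. The least principal curvature satisfies $\Delta\lambda_1\leq(|A|^2+n)\lambda_1-n$ in the barrier sense. Applying the same principle at its infimum gives $\lambda_1\geq n/(\sup|A|^2+n)>0$.

\medskip

\textit{Step 2: the Gauss map.} The vector $Y=X+\nu$ is future null, and $dY=I+A$. Its ray therefore defines a conformal local diffeomorphism $\Gamma:(M,\hat g)\to\Sn$, where $\hat g=\langle dY,dY\rangle\geq g$ is complete. Since $I+A$ is a Codazzi tensor, the sectional curvature of $\hat g$ on a principal plane is
\[
\frac{1-\lambda_i\lambda_j}{(1+\lambda_i)(1+\lambda_j)}=\frac{1}{1+\lambda_i}+\frac{1}{1+\lambda_j}-1.
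\]
Its scalar curvature is thus $2(n-1)\big(\sum_i\frac{1}{1+\lambda_i}-\frac n2\big)$, which is nonnegative since $\sum_i(1+\lambda_i)=2n$. By the Liouville theorem, $\Gamma$ is a diffeomorphism onto its image. A closed set of zero capacity does not disconnect, so $\Lambda:=\Sn\setminus\Gamma(M)$ is nowhere dense. It is nonempty: $M$ cannot be compact, because $\Delta\ell_T=n(m_T-\ell_T)>0$ by \eqref{decomp} and \eqref{hess}.

\medskip

\textit{Step 3: $\ell_\xi>0$ for every $\xi\in\Lambda$.} Otherwise, since $\nabla\ell_\xi\neq0$ at zeros of $\ell_\xi$, some set $\{\ell_\xi\leq-\varepsilon\}$ with $\varepsilon>0$ is nonempty. On that set $\nabla^2\ell_\xi\geq\varepsilon g$, by \eqref{hess}. So $|\nabla\ell_\xi|$ decays exponentially along the downward gradient flow, which converges to a critical point with $\ell_\xi<0$. There \eqref{decomp} gives $\xi=m_\xi(X+\nu)$, contradicting $\xi\notin\Gamma(M)$.

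\medskip

\textit{Step 4: $M$ is a graph.} Fix $\xi\in\Lambda$, and set $E=\Lambda\setminus\{\xi\}$ and $\Omega=\R^n\setminus E=\Gamma(M)$. By \eqref{elly}, Step 3 and $\langle X,Y\rangle=1$, we have
\[
|x-\Gamma|<w<\dist(x,E)\qquad\textrm{on }M.
\]
Hence $x:M\to\Omega$ is a local diffeomorphism, homotopic within $\Omega$ to $\Gamma$.

Consider a lift, over $[0,b)$, of a smooth path $[0,b]\to\Omega$. Since $|dw|\leq|dx|$, the function $w$ has a limit along the lift. The limit is not zero, for then $\Gamma$ would converge in $\Omega$, and the lift would converge to a point of $M$ with $w=0$. So the lift has finite length and extends to $b$. Thus $x$ is a covering map. It is surjective on fundamental groups, so it is a diffeomorphism, and $M$ is the graph of a function $w$ on $\Omega$ tending to zero at $E$.

Finally, let $\bar\lambda\geq1$ be the supremum of the principal curvatures. By \eqref{hess}, $\nabla v=(A-vI)\nabla t$. If $v>\bar\lambda$ at some point, then
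\[
v'\geq(v-\bar\lambda)\sqrt{v^2-1}
\]
along the integral curve of $-\nabla t/|\nabla t|$ starting there. So $v$ blows up within finite distance, contradicting completeness. Hence $v\leq\bar\lambda$, and $M$ spans $\Lambda$ by Lemma \ref{graph}.
\end{proof}

\section{proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Completeness was shown in Corollary \ref{static}. A single point is spanned by a flat slice, and satisfies \eqref{dini} with a Dirac mass. So we assume that $\Lambda$ has at least two points.

Suppose that $\Lambda$ is spanned. Write it as a union of two compact sets, each of which omits a point of $\Lambda$. After a dilation, each of them lies in $\bar B_1$ in the chart of the omitted point. By Proposition \ref{potential} both sets are Dini polar, and so is $\Lambda$.

\bigskip

Conversely, suppose that $\Lambda$ is Dini polar. We run the flow from the barrier, and use the gradient estimate to show that it converges. Let $\xi,E,\Omega,\rho,w_0$ be as in Proposition \ref{barrier} (future barrier), and translate so that $0\in E$. Since $E$ is closed and polar, $\Omega$ is connected and dense.

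By \eqref{tame}, the metric $g_0=w_0^{-2}|dx|^2$ on $\Omega$ is complete and of bounded geometry, with uniform charts $z\mapsto x_0+w_0(x_0)z$, $|z|<1$. Translations and dilations are isometries, so in each chart $w/w_0(x_0)$ satisfies the same equation \eqref{graphflow}. This equation is uniformly parabolic near the initial data. Standard Schauder theory therefore gives a solution with $w(\cdot,0)=w_0$ for a short time, such that $\sup|Dw|<1$ and $\log(w/w_0)$ is bounded together with all its $g_0$-derivatives. Let $[0,S)$ be a maximal interval on whose compact subintervals these properties hold. On such subintervals the maximum principle applies to bounded functions.

By \eqref{Hevol}, the inequality $H\leq n$ is preserved. Since $|A|^2\geq H^2/n$, we then have
\[
\heat(H+n)\geq-\frac1n(H-n)^2(H+n),
\]
so $H\geq-n$ is preserved too. By \eqref{graphflow}, $w$ is nondecreasing in $s$ and
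\begin{equation}\label{growth}
w_0\leq w\leq e^{2ns}w_0.
\end{equation}
In particular, $w(\cdot,s)$ tends to zero at $E$. On a compact subinterval of $[0,S)$ we thus have $w\leq\kappa\rho\leq\kappa|x|$ for some $\kappa<1$, and \eqref{r} gives
\[
r\geq\frac{1+(1-\kappa^2)|x|^2}{2\rho}.
\]
So $r$ is positive and its sublevel sets are compact. Applying Theorem \ref{grad} (gradient estimate) with $K=1$ and letting $R\to\infty$, we obtain the time independent bounds
\begin{equation}\label{uniform}
|Dw|\leq\kappa_n,\qquad w_0\leq w\leq\kappa_n\rho.
\end{equation}

If $S$ were finite, then \eqref{growth}, \eqref{uniform} and the interior estimates for quasilinear uniformly parabolic equations \cite{Lieberman} would bound all derivatives in the uniform charts up to time $S$. The solution could then be continued. Hence $S=\infty$.

By \eqref{uniform}, the same interior estimates hold on compact subsets of $\Omega$ uniformly as $s\to\infty$. Since $w$ is monotone in $s$, the functions $w(x,s+j)$ converge smoothly, as $j\to\infty$, to a function $w_\infty(x)$. It satisfies $Q[w_\infty]=0$ and \eqref{uniform}. Its graph has $H=n$, and spans $\Lambda$ by Lemma \ref{graph}.
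\end{proof}

\begin{proof}[Proof of Theorem \ref{complete} and Corollary \ref{bernstein}]
Theorem \ref{complete} follows from Proposition \ref{embedded}, Theorem \ref{main} and Theorem \ref{flatness}. In the second case of the corollary, $H=n$ by the theorem of Albujer and Al\'ias quoted in the introduction. In both cases the hypersurface lies in $\mathcal{N}=\mathcal{N}_\xi$ and does not accumulate at any point of $\R^n=\Sn\setminus\{\xi\}$. So it spans $\{\xi\}$, and is a slice.
\end{proof}

\begin{remark}
Completeness cannot be dropped from the first part of Corollary \ref{bernstein}. The equation $v=1+w^n$ has a positive increasing solution $w=w(x_1)$ defined on all of $\R$, and by \eqref{Hgraph} its graph has $H=n$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{size}]
By Theorem \ref{main}, we may replace ``spanned'' by ``Dini polar''.

For (1), let $\mu$ be a probability measure satisfying \eqref{dini}. For any probability measure $\lambda$ on $\Lambda$, the symmetry of the kernel gives
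\begin{equation}\label{dual}
\int P_\mu(\xi,\tau)\,d\lambda(\xi)\leq\sup_\eta P_\lambda(\eta,\tau).
\end{equation}
If the Hausdorff measure in question were positive, Frostman's lemma would provide $\lambda$ with $\lambda(B_\tau(\eta))\leq C\tau^a|\log\tau|^{a/2}$ for all $\eta$ and small $\tau$. Summing over dyadic annuli gives $P_\lambda\leq C\tau^{-a}|\log\tau|^{a/2}$. By \eqref{dual} and Jensen's inequality,
\[
\int P_\mu(\xi,\tau)^{-2/a}\,d\lambda(\xi)\geq \frac{c\,\tau^2}{|\log\tau|},
\]
which contradicts \eqref{dini}.

Next, let $\lambda$ be the uniform measure on $N$ points of $\Lambda$ at mutual distances at least $\delta$. For $k\geq2$, the $k$-th nearest of these points to any $\eta$ is at distance at least $ck^{1/n}\delta$. So \eqref{rate} and \eqref{dual} give
\[
\tau^{-a}\leq C_0\left(N^{-1}\tau^{-2a}+N^{-2a/n}\delta^{-2a}\right)\qquad\textrm{for }\tau\leq\tfrac12.
\]
For large $N$ we may take $\tau^{-a}=N/(2C_0)$. This gives $N^{1+2a/n}\leq C\delta^{-2a}$, that is, $N\leq C\delta^{-\frac{n(n-2)}{2(n-1)}}$.

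For (2), we have $P_\mu(\xi,\tau)\geq c\,\tau^{-2a}\mu(B_\tau(\xi))$. So for small $\tau$ the integrand in \eqref{dini} is at most $C\tau^{-1}|\log\tau|^{-2\beta/a}$, which is integrable at zero. If the upper Minkowski dimension is less than some $d<a$, place a mass $2^{-jd}$ at each point of a maximal $2^{-j}$-separated subset of $\Lambda$, for every $j\geq1$. The resulting measure is finite and satisfies $\mu(B_\tau(\xi))\geq c\,\tau^d$.

For (3), we work in $\R^n$. For large $k$, choose integers $J_k$ with $J_k^n$ comparable to $k^{-2}2^{(n-2)k}$, and let
\[
E_k=\frac{2^{-k}}{J_k}\{1,\ldots,J_k\}^n,\qquad\Lambda=\{0\}\cup\bigcup_kE_k.
\]
Place a unit mass at $0$ and a mass $2^{-(n-2)k}$ at each point of $E_k$. The resulting measure $\mu$ is finite. We have $P_\mu(0,\tau)^{-2/a}\leq\tau^4$, and for $\xi\in E_k$,
\[
P_\mu(\xi,\tau)^{-2/a}\leq C\min\{2^k\tau,\ \tau+2^{-k}\}^4.
\]
Splitting the integral at $\tau=4^{-k}$ shows that \eqref{dini} holds. The set $E_k$ consists of $J_k^n$ points at mutual distances at least $2^{-k}/J_k$, and
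\[
\frac{\log J_k^n}{\log(2^kJ_k)}\longrightarrow\frac{n(n-2)}{2(n-1)}.
\]
Together with (1), this determines the upper Minkowski dimension of $\Lambda$.
\end{proof}

\end{document}
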